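\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem*{xrmk}{Remark}

\newcommand{\F}{{\mathbb F}_q}
\newcommand{\C}{{\mathcal C}}
\newcommand{\wt}{{\mathrm{wt}}}

\begin{document}

\title{A short proof of Xiong's theorem on cyclic codes of composite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Xiong describes a cyclic code of length $nr$, with $n$ and $r$ coprime, by means of $r$ cyclic codes of length $n$, and bounds its minimum distance in terms of theirs. In this paper we prove the whole theorem by following what happens to a single monomial. This exhibits the coordinate permutation directly. It also gives a sharp inequality between three weights, of which both of Xiong's lower bounds for words are special cases. The proof uses no Vandermonde matrix, no factorisation of $x^{nr}-1$ and no Chinese Remainder Theorem for polynomials.
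\end{abstract}

\section{Introduction}\label{sec1}

The minimum distance of a cyclic code is usually hard to read off from its generator polynomial. When the length is composite, one may try to pass to shorter codes whose distances are better understood.

Ding \cite{Ding} constructed cyclic codes whose length is a product of two primes, and found by computation that many of them are very good. To explain these data, Xiong \cite[Theorem 1]{X} attached to a word $c$ of length $nr$ certain words $c_0,\dots,c_{r-1}$ of length $n$, and used them to decompose a cyclic code and to estimate its distance. The distance bounds in \cite{X} all rest on this theorem, and the study was continued in \cite{XZ}.

The ideas involved have a long history. Indexing coordinates by their residues modulo two coprime integers appears in the work of Burton and Weldon \cite{BW}. Berlekamp and Justesen \cite{BJ} and Jensen \cite{J} described cyclic codes of composite length by concatenation. The decomposition in Xiong's theorem is an instance of the Vandermonde construction of Ling and Sol\'e \cite{LS}, and for $r=2$ it is the $(u+v\,|\,u-v)$ construction studied by Hughes \cite{H}. This literature offers a second route to the bounds for codes. One writes the code as a sum of concatenated codes by means of primitive idempotents, identifies the outer codes, and applies the bound of Blokh and Zyablov \cite{BZ} in Jensen's form; see \cite{GLO} for an account.

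In this paper we give a proof that needs less than either route (Theorem \ref{thm1} in Section \ref{sec2}). The table lists the steps of \cite{X} that are replaced. It refers to the arXiv text; we have not had access to the journal version or to \cite{XZ}.

\begin{center}
\begin{tabular}{|c||p{7cm}||p{6cm}|}
\hline
Part & Proof in \cite{X} & Present proof\\
\hline\hline
1) & Fourier inversion of the coefficients, a change of index, an auxiliary permutation, and a factorisation of $x^{nr}-1$ & the image of $x^i$, by one geometric sum\\
\hline
2), 2.2) & two arguments, the second using a rectangular Vandermonde system & one inequality, which reduces to the case of a monomial\\
\hline
3) & the rings $\F[x]/(x^n-\lambda^t)$ and the Chinese Remainder Theorem for polynomials & the bijection already obtained in 1)\\
\hline
\end{tabular}
\end{center}

The inequality in question is $\wt(c)+\wt(c_s)\ge 2\,\wt(c_t)$. It is analogous to the familiar estimate $\wt(u\,|\,u+v)+\wt(v)\ge 2\,\wt(u)$ for Plotkin's construction \cite{P}. Counting weights one residue class at a time is common to our proof, to \cite{X} and to \cite{J}, and the short deductions of 2.1) and 4) are the same as in \cite{X}. None of the cited results is used in the proof. Section \ref{sec3} concludes the paper.

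\section{Cyclic codes of composite length}\label{sec2}

Write $R_m:=\F[x]/(x^m-1)$, and identify it with $\F^m$ through the basis $1,x,\dots,x^{m-1}$. The weight $\wt(c)$ of $c\in R_m$ is the number of its nonzero coordinates. A cyclic code of length $m$ is an ideal $\C$ of $R_m$, and its generator polynomial is the monic divisor of $x^m-1$ that generates it. If $\C\ne0$, then $d(\C)$ denotes the least weight of a nonzero word of $\C$. A \emph{permutation equivalence} is a map that only rearranges coordinates.

Throughout, $n,r\ge2$ are integers with $\gcd(nr,q)=\gcd(n,r)=1$ and $r\mid(q-1)$. Fix a primitive $nr$-th root of unity $\theta$ over $\F$ and a positive integer $\bar n$ with $n\bar n\equiv1\pmod r$. The indices $s,t,k$ range over $0,\dots,r-1$. Put
\[\lambda:=\theta^n,\qquad \theta_t:=\lambda^{\bar nt}.\]
Then $\lambda$ has order $r$. As $r\mid(q-1)$, we have $\lambda\in\F$, and $r$ is invertible in $\F$. The \emph{components} of $c\in R_{nr}$ are
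\[c_t:=c(\theta_tx)\bmod (x^n-1)\ \in R_n .\]
The substitution $x\mapsto\theta_tx$ fixes $x^{nr}-1$, which is a multiple of $x^n-1$, so $c\mapsto c_t$ is a well-defined homomorphism of $\F$-algebras. Finally, define the linear map
\[\phi:R_{nr}\longrightarrow R_n^{\,r},\qquad \phi(c):=\frac1r\left(\sum_{t=0}^{r-1}c_t\lambda^{-tk}\right)_{k=0}^{r-1}.\]

The following is \cite[Theorem 1]{X}, with inequality (\ref{key}) added.

\begin{thm}\label{thm1}
With the above notation, the following hold.
\begin{itemize}
\item[1)] $\phi$ is a permutation equivalence. A word $c\in R_{nr}$ is nonzero exactly when one of its components is nonzero.

\item[2)] For every $c\in R_{nr}$ and all $s,t$,
\begin{equation}\label{key}
\wt(c)+\wt(c_s)\ge 2\,\wt(c_t).
\end{equation}
Suppose $c\ne0$, and put $w:=\min\{\wt(c_t):c_t\ne0\}$. Then $\wt(c)\ge w$. Furthermore,
\begin{itemize}
\item[2.1)] $\wt(c)=\wt(c_0)$ if all the components are equal;
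\item[2.2)] $\wt(c)\ge2w$ if some component is zero.
\end{itemize}
\end{itemize}
Now let $\C\subset R_{nr}$ be a cyclic code with generator polynomial $g(x)$, and let $\C_t\subset R_n$ be the cyclic code with generator polynomial $\gcd\left(g(\theta_tx),x^n-1\right)$.
\begin{itemize}
\item[3)] $\C$ is permutation equivalent to
\[\phi(\C)=\left\{\left(\sum_{t=0}^{r-1}u_t\lambda^{-tk}\right)_{k=0}^{r-1}:\ u_t\in\C_t\text{ for all }t\right\}.\]

\item[4)] Suppose $\C\ne0$, and put $\delta:=\min\{d(\C_t):\C_t\ne0\}$. Then $d(\C)\ge\delta$. Furthermore,
\begin{itemize}
\item[4.1)] $d(\C)=d(\C_0)$ if all the codes $\C_t$ are equal;
\item[4.2)] $d(\C)\ge2\delta$ if some $\C_t$ is zero.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
We start from the components of a monomial:
\begin{equation}\label{mono}
(x^i)_t=\lambda^{\bar nit}\,x^{\,i\bmod n}\qquad(0\le i<nr).
\end{equation}

1). The geometric sum $\frac1r\sum_t\lambda^{jt}$ equals $1$ if $r\mid j$ and $0$ otherwise. Taking $j=\bar ni-k$, we see from (\ref{mono}) that $\phi(x^i)$ has the entry $x^{\,i\bmod n}$ in place $k=\bar ni\bmod r$, and zeros elsewhere. Since $\gcd(n,r)=1$, the residues $i\bmod n$ and $\bar ni\bmod r$ determine $i$. Hence $\phi$ permutes the $nr$ coordinates.

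As $\phi(c)$ is computed from the $c_t$, the linear map
\[T:R_{nr}\longrightarrow R_n^{\,r},\qquad T(c):=(c_0,\dots,c_{r-1}),\]
is injective, which finishes 1). Both sides have $q^{nr}$ elements, so $T$ is in fact bijective.

2). By (\ref{mono}), the terms of $c$ with exponent congruent to $z$ modulo $n$ contribute only to the coefficient of $x^z$ in each component. Thus each of the three weights in (\ref{key}) is a sum over the residue classes modulo $n$, and we may assume that all exponents of $c$ lie in one class. Then $\wt(c_t)\le1$, so (\ref{key}) holds if $\wt(c)\ge2$. If $\wt(c)\le1$, the three weights are equal, by (\ref{mono}) again. This proves (\ref{key}).

Given any $c\ne0$, choose $t$ with $\wt(c_t)=w$. In (\ref{key}), taking $s=t$ gives $\wt(c)\ge w$, and taking $s$ with $c_s=0$ gives 2.2). If all the components are equal, the geometric sum gives $\phi(c)=(c_0,0,\dots,0)$, and 2.1) follows from 1).

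3). The words of $\C$ are the products $ag$ with $a\in R_{nr}$, and $(ag)_t=a_t\,g(\theta_tx)$. Since $T$ is onto, the $a_t$ range independently over $R_n$. By B\'ezout's identity $g(\theta_tx)R_n=\C_t$, so
\begin{equation}\label{prod}
T(\C)=\C_0\times\cdots\times\C_{r-1}.
\end{equation}
The factor $1/r$ in $\phi$ is absorbed by the linear spaces $\C_t$, so (\ref{prod}) and 1) give 3).

4). By (\ref{prod}), every nonzero $c\in\C$ has $w\ge\delta$, and has $c_s=0$ whenever $\C_s=0$. So 2) and 2.2) give $d(\C)\ge\delta$ and 4.2). If all the $\C_t$ are equal, take $u\in\C_0$ of weight $d(\C_0)=\delta$. By (\ref{prod}), some $c\in\C$ has components $(u,\dots,u)$, and $\wt(c)=\delta$ by 2.1). This gives 4.1).
\end{proof}

\begin{xrmk}
The root $\theta$ entered only through the fact that $\lambda\in\F$ has order $r$. If one starts from such a $\lambda$, the same proof works without the hypothesis $\gcd(n,q)=1$, so it covers repeated-root cyclic codes too.
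\end{xrmk}

\begin{exam}
Inequality (\ref{key}) is sharp for all prescribed weights $\wt(c_s)\le\wt(c_t)$. For $s\ne t$ and $0\le \ell\le m\le n$, let
\[c=\sum_{0\le z<\ell}x^z+(x^n-\lambda^s)\sum_{\ell\le z<m}x^z .\]
The $s$-th component of $x^n-\lambda^s$ is $0$, and its $t$-th component is the nonzero constant $\lambda^t-\lambda^s$. Hence $\wt(c_s)=\ell$ and $\wt(c_t)=m$, while $\wt(c)=2m-\ell$. For $m\ge1$, the choice $\ell=m$ gives $\wt(c)=w$, and the choice $\ell=0$ gives equality in 2.2).
\end{exam}

\section{Conclusion}\label{sec3}

We have derived every part of Xiong's theorem from formula (\ref{mono}). Summing it over $t$ identifies the coordinate permutation, and counting then gives the decomposition of the code. The lower bounds come from the fact that no component of a monomial vanishes. Inequality (\ref{key}) records this fact, and interpolates between the two bounds for words in \cite{X}.

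\end{document}
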